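\documentclass{amsart}
\usepackage{mathtools,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Spectral Gap of scl in Free Products via a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ivanov--Klyachko proved that $\scl(g)\ge1/2$ in a free product of torsion-free groups, unless $g$ is conjugate into a factor. We give a short proof from the definition of $\scl$, without surfaces, diagrams or orders on the factors. The bound is certified by one explicit quasimorphism, the expected winding number of a walk on $\Z$.
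\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group and $g\in[G,G]$. Write $\cl(g)$ for the least number of commutators whose product is $g$. The \emph{stable commutator length} of $g$ is
$$\scl(g)=\lim_{n\to\infty}\frac{\cl(g^n)}{n}.$$
If only a power $g^n$ with $n\ge1$ lies in $[G,G]$, one sets $\scl(g)=\scl(g^n)/n$.

\subsection{Main results}
We give a new proof of the following theorem of Chen \cite{Chen}, found independently by Ivanov--Klyachko \cite{IK}.

\begin{thmA}
If the groups $G_\lambda$ are torsion-free and $G=*_\lambda G_\lambda$, then every $g\in[G,G]$ with no conjugate in a factor $G_\lambda$ satisfies
$$\scl_G(g)\ge1/2.$$
\end{thmA}

The same argument gives Chen's bound $1/2-1/N$ in the presence of torsion (Theorem \ref{refine}), and applies when only a power of $g$ lies in $[G,G]$. Duncan--Howie \cite{DH} had earlier treated locally indicable factors, which include the following case.

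\begin{corB}
Every nontrivial element $g$ of the commutator subgroup of a free group has $\scl(g)\ge1/2$.
\end{corB}

Here is the idea, for two factors. Write the letters of $\cdots ggg\cdots$ on the integers, and let a walker read a reduced word $x$. It steps forward if the letter it reads is a positive power of the letter it stands on, and backward if it is a negative power. Otherwise it tosses a fair coin. Let $\phi(x)$ be twice the expected number of periods travelled, suitably rounded. Visibly $\phi(g^n)\ge2n$, and a one-step calculation shows that $\phi$ is additive up to an error of $1$. A product of $k$ commutators therefore has $\phi<4k$, and the theorem follows.

The earlier proofs of Theorem A known to us all turn a product of commutators into a surface, simplify the surface, and estimate its Euler characteristic. Chen \cite{Chen} uses the description of $\scl$ by surfaces \cite{Cal} and a linear programming bound from \cite{Chen2}. Chen--Heuer \cite{CH} extend this method to graphs of groups. Ivanov--Klyachko \cite{IK} produce a reduced diagram by surgery and apply Klyachko's car-crash lemma. None of these steps occurs here. Our only input is the normal form in a free product, with its standard consequence that torsion elements are conjugate into factors \cite[Section IV.1]{LS}.

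The closest work in method is that of Heuer \cite{Heuer}, extended in \cite{CH} and recast geometrically by Marchand \cite{Mar}. Heuer replaces letters by their signs, simplifies the resulting word repeatedly, and obtains a quasimorphism detecting the gap $1/2$. For free products this requires left-orderable factors. Without that hypothesis, the counting quasimorphisms of Clay--Forester--Louwsma \cite{CFL} give $1/12$.

We take from \cite{Heuer} the use of signs of letters, and from \cite{Chen} the idea of comparing positions along the word $g$. The rounding in Lemma \ref{round} is the one behind the Milnor--Wood inequality \cite{Mil,Wood}. When $g$ has two letters, $\phi$ is a split quasimorphism of Rolli \cite{Rolli} up to a bounded term. The new ingredient is the random walk. It needs signs only on cyclic subgroups, which is why torsion-freeness is enough.

\subsection{Contents of paper}
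Section \ref{sec2} contains two standard lemmas and, as motivation, a direct proof of Corollary B that is not used later. Section \ref{sec3} defines the walk and proves Theorem A.

\section{Quasimorphisms and scl}\label{sec2}
In this paper, a \emph{quasimorphism of defect at most $D$}, where $D>0$, is a function $\phi:G\to\R$ such that $\phi(x^{-1})=-\phi(x)$ for all $x$, and
$$|\phi(x)+\phi(y)+\phi(z)|\le D\quad\text{whenever }xyz=1.$$
Then $\phi(xy)\le\phi(x)+\phi(y)+D$, so for $M\ge1$ we have
\begin{equation}\label{sub}
\phi(x_1\cdots x_M)\le\phi(x_1)+\dots+\phi(x_M)+(M-1)D.
\end{equation}
The first lemma is the easy direction of Bavard duality \cite{Bav}.

\begin{lemma}\label{easy}
Let $\phi$ be a quasimorphism of defect at most $D$, and let $g$ have a positive power in $[G,G]$. If $\phi(g^n)\ge2n$ for all $n\ge1$, then $\scl(g)\ge1/(2D)$.
\end{lemma}
\begin{proof}
If $g^n$ is a product of $k$ commutators, it is a product of $4k$ elements whose $\phi$-values cancel in pairs. So $2n\le4kD$ by \eqref{sub}.
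\end{proof}

Given a positive integer $m$, which will be the length of $g$, put
$$\sigma(t)=\lfloor t/m\rfloor+\lceil t/m\rceil\qquad(t\in\R).$$
Thus $\sigma(-t)=-\sigma(t)$, and for $k\in\Z$ the function $\sigma$ equals $2k$ at $km$ and $2k+1$ on $(km,km+m)$.

\begin{lemma}\label{round}
For $p,q,r\in\R$, the sum $\sigma(p-q)+\sigma(q-r)+\sigma(r-p)$ is $0$ if at least two of $p,q,r$ are congruent modulo $m$, and is $\pm1$ otherwise.
\end{lemma}
\begin{proof}
Since $\sigma(t+m)=\sigma(t)+2$, the sum depends only on $p,q,r$ modulo $m$. So take them in $[0,m)$. Then each term is the sign of its argument, and the claim is clear.
\end{proof}

\begin{proof}[Proof of Corollary B]
Conjugate $g$ to a cyclically reduced word $g_1\cdots g_m$ in a free basis. Set $g_{j+m}=g_j$ and label the interval $[j-1,j]$ by $g_j$. For a basis element $a$, put $(j-1)\cdot a=j$ when $g_j=a$, and $j\cdot a=j-1$ when $g_j=a^{-1}$. Intervals labelled $a$ are disjoint from those labelled $a^{-1}$, so this is a strictly increasing map on a periodic subset of $\Z$. Extend it to $\R$ by linear interpolation, or by the identity if the subset is empty.

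The free group now acts on the right on $\R$, by increasing homeomorphisms that commute with $t\mapsto t+m$. These preserve $\sigma(p-q)$. Hence $\phi(x)=\sigma(0\cdot x)$ satisfies
\begin{equation}\label{model}
\phi(uv^{-1})=\sigma(0\cdot u-0\cdot v).
\end{equation}
Any three elements with product $1$ can be written $uv^{-1},vw^{-1},wu^{-1}$, so $\phi$ is a quasimorphism of defect at most $1$ by Lemma \ref{round}. Since $0\cdot g^n=mn$, Lemma \ref{easy} applies.
\end{proof}

\begin{remark}
Extending the partial maps read off a reduced word is the classical way to show that free groups are residually finite or orderable. That circle actions detect the gap $1/2$ is due to Heuer \cite{Heuer}, and explicit actions appear in an early arXiv version of \cite{CH}. A torsion-free group need not act faithfully on a line, so below we give up the action and keep only \eqref{model}, in expectation.
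\end{remark}

\section{Free product case}\label{sec3}
Theorem A will follow from the case $N=\infty$ of the next statement, which is Theorem 3.1 of \cite{Chen}. A \emph{letter} of $A*B$ is a nontrivial element of $A$ or $B$. A word, possibly empty, is \emph{reduced} if its letters alternate between the two factors. We identify each element of $A*B$ with its unique reduced word.

\begin{theorem}\label{refine}
Let $g=g_1\cdots g_m$ be a reduced word in $G=A*B$ with $g_1\in A$ and $g_m\in B$, having a positive power in $[G,G]$. If every $g_j$ has order at least $N$, where $2\le N\le\infty$, then
$$\scl_G(g)\ge1/2-1/N.$$
\end{theorem}

There is nothing to prove for $N=2$. So assume $N\ge3$ and put $D=N/(N-2)$, with $D=1$ if $N=\infty$. Note that $m$ is even, and define $g_j$ for all $j\in\Z$ by $g_{j+m}=g_j$. Call the letters in $A$ \emph{odd} and those in $B$ \emph{even}, so that $g_j$ has the parity of $j$.

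The \emph{sign at $j$} of a letter $c$ is
$$s_j(c)=\begin{cases}
0&\text{if }c\notin\langle g_j\rangle,\\
\operatorname{sign}(e)&\text{if $c=g_j^e$ and $g_j$ has infinite order},\\
(r-2e)/(r-2)&\text{if $c=g_j^e$ and $g_j$ has finite order $r$, with }0<e<r.
\end{cases}$$
The last line is not needed for Theorem A. Clearly $|s_j(c)|\le1$, $s_j(c^{-1})=-s_j(c)$ and $s_j(g_j)=1$. Moreover,
\begin{equation}\label{signs}
|s_j(a)+s_j(b)+s_j(c)|\le D\quad\text{for letters $a,b,c$ with }abc=1.
\end{equation}
Indeed, either at most one term is nonzero, or all three letters lie in $\langle g_j\rangle$. In the latter case, for infinite order the three nonzero exponents add up to $0$, so the sum is $\pm1$. For order $r$ they add up to $r$ or $2r$, so the sum is $\pm r/(r-2)$.

\begin{definition}
A \emph{walker} starts at $1/2$ and reads a reduced word from left to right. To read a letter $c$, it rounds its position to the nearest integer $j$ with the parity of $c$. It then moves to $j+1$ with probability $(1+s_j(c))/2$, and to $j-1$ otherwise. Since letters alternate, rounding has an effect only at the first letter.

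Let $X_u,Y_u,Z_u$ denote the positions of three independent walkers after reading $u$, and define
$$\phi(x)=\E\sigma(X_x-1/2)\qquad(x\in G).$$
\end{definition}

The key point is that $\phi(x)$ can be computed by two walkers who start at opposite ends of $x$ and meet anywhere. For a letter $c$ and integers $i,j$ of its parity, put
$$\sigma_c(i,j)=\sigma(i-j)+\begin{cases}s_i(c)&\text{if }i\equiv j\pmod m,\\0&\text{otherwise.}\end{cases}$$
Note that $\sigma_{c^{-1}}(j,i)=-\sigma_c(i,j)$.

\begin{lemma}\label{meet}
Let $u,v$ be words and $c$ a letter.
\begin{enumerate}
\item If the word $uv^{-1}$ is reduced, then $\phi(uv^{-1})=\E\sigma(X_u-Y_v)$.
\item If the word $ucv^{-1}$ is reduced, then $\phi(ucv^{-1})=\E\sigma_c(\bar X_u,\bar Y_v)$, where the bar denotes rounding to the parity of $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $ucv^{-1}$ is reduced. Then each of $X_u,Y_v$ is either $1/2$ or an integer with the parity of $c$. Condition on their values, and let $i=\bar X_u$ and $j=\bar Y_v$. When the first walker goes on to read $c$, the difference $X_{uc}-Y_v$ lands in $(i-j,\,i-j+2)$ with probability $(1+s_i(c))/2$, and in $(i-j-2,\,i-j)$ otherwise.

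As $i-j$ and $m$ are even, neither interval contains a multiple of $m$. If $m$ divides $i-j$, the values of $\sigma$ on the two intervals are therefore $\sigma(i-j)+1$ and $\sigma(i-j)-1$. If not, both values are $\sigma(i-j)$. In either case the mean is $\sigma_c(i,j)$. This proves the first equality in
$$\E\sigma(X_{uc}-Y_v)=\E\sigma_c(\bar X_u,\bar Y_v)=\E\sigma(X_u-Y_{vc^{-1}}).$$
The second is the first applied to the word $vc^{-1}u^{-1}$, with both sides negated.

Thus, when a reduced word $x$ is cut as $uv^{-1}$, moving the cut across a letter does not change $\E\sigma(X_u-Y_v)$. For empty $v$ this quantity is $\phi(x)$. This proves (1), and the display then gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{refine}]
A walker reading $g^n$ reads each $g_j$ at $j$, so it always steps forward and ends at $mn+1$. Hence $\phi(g^n)=2n+1$ for $n\ge1$. Since $1/(2D)=1/2-1/N$, by Lemma \ref{easy} it remains to show that $\phi$ is a quasimorphism of defect at most $D$.

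Lemma \ref{meet}(1) with $u$ empty gives $\phi(v^{-1})=-\phi(v)$. Now let $xyz=1$, and let $v$ be the longest initial segment of $y$ such that $x$ ends in $v^{-1}$. Once $v^{-1}v$ is deleted from the word $xy$, either the rest is reduced, or two letters $a,b$ of one factor meet and merge into a letter $c^{-1}$. Accordingly, the reduced words $x,y,z$ have one of two forms.

\smallskip
\emph{Case 1: $x=uv^{-1}$, $y=vw^{-1}$, $z=wu^{-1}$.} By Lemma \ref{meet}(1), $\phi(x)+\phi(y)+\phi(z)$ is the expectation of
$$\sigma(X_u-Y_v)+\sigma(Y_v-Z_w)+\sigma(Z_w-X_u),$$
which lies in $[-1,1]$ by Lemma \ref{round}.

\smallskip
\emph{Case 2: $x=uav^{-1}$, $y=vbw^{-1}$, $z=wcu^{-1}$, where $a,b,c$ are letters of one factor and $abc=1$.} By Lemma \ref{meet}(2), $\phi(x)+\phi(y)+\phi(z)$ is the expectation of
$$\sigma_a(i,j)+\sigma_b(j,k)+\sigma_c(k,i),\qquad\text{where }(i,j,k)=(\bar X_u,\bar Y_v,\bar Z_w).$$
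Apply Lemma \ref{round}. If $i,j,k$ are distinct modulo $m$, this sum is $\pm1$. If exactly two are congruent, it is one of $s_i(a)$, $s_j(b)$, $s_k(c)$. If all three are congruent, it is $s_i(a)+s_i(b)+s_i(c)$. By \eqref{signs}, it always lies in $[-D,D]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Replace $g$ by a conjugate whose normal form in $*_\lambda G_\lambda$ is shortest. It has at least two letters, and its first and last letters lie in different factors. Let $A$ be the factor containing the first letter, and $B$ the free product of all the others. Then $G=A*B$ with $A$ and $B$ torsion-free, and $g$ has the form required in Theorem \ref{refine}, with $N=\infty$.
\end{proof}

The same function $\phi$ also recovers the unstable inequality of Ivanov--Klyachko \cite{IK} for torsion-free factors.

\begin{cor}
In a free product of torsion-free groups, let $h_1,\dots,h_r$, with $r\ge1$, be conjugates of an element $g$ with no conjugate in a factor. Suppose that
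$$h_1^{n_1}\cdots h_r^{n_r}=[x_1,y_1]\cdots[x_k,y_k]\,d_1\cdots d_\ell,$$
where all $n_i\ge1$ and each $d_i$ is conjugate into a factor. Then
$$\sum_{i=1}^r(n_i-1)\le2k+\ell-2.$$
\end{cor}
\begin{proof}
Choose $g$, $A$ and $B$ as in the proof of Theorem A, and conjugate the equation so that $h_1=g$. A nontrivial $d_i$ has reduced form $ucu^{-1}$ in $A*B$. Since $\E\sigma(\bar X_u-\bar Y_u)=0$ by symmetry, Lemma \ref{meet}(2) gives $\phi(d_i)\le1$.

Solve the equation for $g^{n_1}$, writing $h_i^{-n_i}=t_ig^{-n_i}t_i^{-1}$ for $i\ge2$. This expresses $g^{n_1}\ne1$ as a product of $M=4k+\ell+3(r-1)$ elements whose $\phi$-values add up to at most $\ell-\sum_{i\ge2}(2n_i+1)$. By \eqref{sub}, $\sum_{i=1}^r(2n_i+1)\le\ell+M-1$, which rearranges to the claim.
\end{proof}

\end{document}
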